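\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\vs}{\varsigma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large On complete asymptotics for the Laplacian in a disk with
frequently alternating boundary conditions: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Borisov's complete two-parameter asymptotics for the eigenvalues and
eigenfunctions of the Laplacian in a disk with frequently alternating
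Dirichlet and Neumann conditions are derived from one scalar equation.
One coefficient and the statement on multiplicities are corrected.
\end{abstract}

\section*{Introduction}

In a problem with frequently alternating boundary conditions, the Dirichlet
condition holds on many small pieces of the boundary and the Neumann
condition holds between them. As the pieces shrink and multiply, a Dirichlet,
Robin or Neumann problem appears in the limit, according to how fast they
shrink \cite{Fr,Ch}.

For periodic alternation one can go beyond the limit. Leading terms of the
eigenvalue asymptotics were found in \cite{BG}. In a disk, complete
expansions were obtained in \cite{Ga} for a special regime with Neumann
limit, and in \cite{B01} for the Dirichlet limit. Nonperiodic alternation is
treated in \cite{B03}, and \cite{B21} is a later account of the subject.

Our concern is the theorem of Borisov \cite{B}, which gives complete
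two-parameter expansions in a disk for the Robin and Neumann limits. The
proof in \cite{B}, the only one we know, solves a recurrent system of
boundary layer problems and matches the solutions with inner expansions, first
for radial and then for nonradial modes. The resulting series are justified
by means of the homogenization theorem, resolvent estimates and a separation
estimate for eigenvalues.

The present proof needs none of these steps. In each symmetry class of the
rotation group, an orthogonal projection turns the problem exactly into a
Robin problem with a scalar coefficient $\kappa(\la)$. One explicit potential
determines $\kappa$ up to an exponentially small error. The remaining equation
is smooth in the small parameter, so all the expansions follow from the
implicit function theorem and Taylor's formula. No result of the papers above
is used.

The ingredients have precedents. The projection is a Schur complement, and
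$\kappa$ is a capacity of the kind familiar from homogenization \cite{CM}.
Potentials with the equilibrium density of a segment are used for a fixed
number of small windows in \cite{AKKL,CLNV}. Equally spaced windows on a
circle are studied by matched expansions in \cite{PWPK}, and rotational
symmetry is applied to rings of point scatterers in \cite{Ma}. The functions
$X$, $Y$ and the form of the composite series below are taken from \cite{B}.

Two assertions of the theorem in \cite{B} are false as printed: the formula
for the coefficient of $\e^4$, and the claim that multiplicities never
exceed two. We prove corrected versions and disprove the printed ones, see
Remarks~\ref{rm1} and~\ref{rm2}. Every other assertion is proved in full,
with sharper remainders. All comparisons refer to the arXiv text of \cite{B}.

\section{The problem and the main result}

Let $D$ be the unit disk with polar coordinates $(r,\theta)$. Fix $A\ge0$.
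For a large integer $N$ and a small real $\mu$ put
\[
\e=\frac2N,\qquad a=A+\mu>0,\qquad \eta=\exp\Bigl(-\frac1{\e a}\Bigr).
\]
Let $\gamma_\e\subset\p D$ be the union of the $N$ arcs
$|\theta-\e\pi m|<\e\eta$. The perturbed problem, understood in the weak
sense in $H^1(D)$, is
\begin{equation}\label{pert}
-\Delta\psi=\la\psi\ \text{ in }D,\qquad \psi=0\ \text{ on }\gamma_\e,\qquad
\p_r\psi=0\ \text{ on }\p D\setminus\overline\gamma_\e .
\end{equation}
The limiting problem has the boundary condition $(\p_r+A)\psi=0$ on $\p D$.
Fix one of its eigenvalues $\la_0$. Let $\cN$ be the set of $n\ge0$ for
which $\la_0$ has an eigenfunction of the form $g(r)e^{\ii n\theta}$. For
$\la_0>0$ these are the $n$ such that
\[
\sqrt{\la_0}\,J_n'(\sqrt{\la_0})+AJ_n(\sqrt{\la_0})=0 .
\]
The value $\la_0=0$ occurs only for $A=0$, and then $\cN=\{0\}$.

We treat $\e$ and $\mu$ as independent parameters; all constants are
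independent of both. The norms of $L_2(D)$ and $H^1(D)$ are denoted by
$\|\cdot\|$ and $\|\cdot\|_1$. Note that
\begin{equation}\label{small}
\eta^{1/4}=O\bigl((\e a)^M\bigr)\quad\text{for every }M .
\end{equation}

\begin{theorem}\label{th}
There is $\delta>0$ such that the following holds for all sufficiently small
$\e$ and $|\mu|$.

{\rm(i)} The eigenvalues of \eqref{pert} in $I=[\la_0-\delta,\la_0+\delta]$,
counted with multiplicity, are numbers $\la_\e=\la_\e^{(n)}$, $n\in\cN$,
taken once for $n=0$ and twice for $n>0$. For every $M\ge3$,
\begin{equation}\label{exp}
\la_\e=\La_0(\mu)+\sum_{i=3}^{M-1}\e^i\La_i(\mu)+O(\e^Ma^2).
\end{equation}
The functions $\La_0$ and $\La_i/a^2$, $i\ge3$, are holomorphic near $\mu=0$,
and
\begin{gather}
\sqrt{\La_0}\,J_n'(\sqrt{\La_0})+aJ_n(\sqrt{\La_0})=0,\qquad \La_0(0)=\la_0,
\label{L0}\\
\La_3=-\frac{\zeta(3)}4\,\frac{a^2(\La_0+2n^2)\La_0}{\La_0-n^2+a^2},\qquad
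\La_4=\frac{\pi^4}{720}\,\frac{a^2\La_0^2}{\La_0-n^2+a^2}.\label{L34}
\end{gather}

{\rm(ii)} The eigenfunctions corresponding to the index $n$ are a real
function $\psi_\e$ if $n=0$, and $\operatorname{Re}\psi_\e$,
$\operatorname{Im}\psi_\e$ if $n>0$. For every $K\ge1$ the composite sum
\eqref{comp} satisfies
\[
\|\psi_\e-\psi_{\e,K}\|_1=O(\e^{K-1/2}).
\]

{\rm(iii)} If $A=0$ or $\cN=\{n\}$, then $\la_\e^{(n)}$ is simple for $n=0$
and double for $n>0$. In the remaining case the same is true unless
$|\mu-\mu_{nm}(\e)|\le C\eta^{1/4}$ for some $m\in\cN\setminus\{n\}$, where
$\mu_{nm}$ are smooth functions with
\begin{equation}\label{mu}
\mu_{nm}(\e)=\frac{\zeta(3)}8A^2(2A^2+3\la_0)\,\e^3+O(\e^4).
\end{equation}
\end{theorem}

\begin{remark}\label{rm1}
In \cite{B} the product $8\La_0^2$ in $5760\,\La_4$ is replaced by
$(8\La_0+1)\La_0$. Since asymptotic coefficients are unique, \eqref{L34}
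disproves that formula. There is also a direct check. For $n=\la=0$ the
boundary layer is exactly a multiple of $\ln|1-r^Ne^{\ii N\theta}|$, whose
higher terms in $\e$ vanish at the centres of the arcs. So the value of the
fourth term there must carry the factor $\La_0$, whereas
\cite[Lemma~2.3]{B} gives the factor $8\La_0+1$.
\end{remark}

\begin{remark}\label{rm2}
In \cite{B}, part (iii) is stated without the exceptional windows for $\mu$.
These windows are exponentially thin, but they cannot be removed. The
Appendix shows that each contains a value of $\mu$ with
$\la_\e^{(n)}=\la_\e^{(m)}$, and that multiplicity at least four does occur.
The separation estimate \cite[Lemma~4.4]{B} fails at these values.
\end{remark}

Section~\ref{s2} defines the series, for all $n\ge0$ at once.
Section~\ref{s3} shows that they describe the eigenvalues and eigenfunctions
of \eqref{pert}.

\section{Construction of the asymptotics}\label{s2}

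We first write down the field of point sources at the centres of the arcs.
Its regular part gives an equation for the eigenvalue, and its Taylor
expansion gives the boundary layer.

Fix $n\ge0$ and let $\la$ be complex, $|\la-\la_0|\le2$. When we
differentiate in $\e$, we regard $\e=2/N$ as a continuous variable. A function
of the parameters is called \emph{smooth} if it is $C^\infty$ up to $\e=0$
and holomorphic in $\la$ or $\mu$. Put $\xi=(\theta/\e,(1-r)/\e)$,
$z=\xi_1+\ii\xi_2$, and
\[
E=\sum_{j\ne0}Q_je^{2\ii j\xi_1},\qquad
Q_j=\frac{J_\nu(\sqrt\la\,r)}{\sqrt\la\,J_\nu'(\sqrt\la)},\qquad \nu=|n+jN| .
\]
Each term of $e^{\ii n\theta}E$ solves $-\Delta u=\la u$, and $\p_rQ_j=1$ at
$r=1$. The singular part of $E$ will be described by
\[
X(\xi)=\ln|2\sin z|-\xi_2=-\sum_{j\ne0}\frac{e^{-2|j|\xi_2}}{2|j|}\,
e^{2\ii j\xi_1}.
\]

Call a series $F=\sum_{j\ne0}F_j(\xi_2)e^{2\ii j\xi_1}$ \emph{regular} if,
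uniformly in the parameters,
\[
|F_j|+|j|^{-1}|F_j'|\le Cj^{-2}e^{-|j|\xi_2},\qquad 0\le\xi_2\le1/(2\e).
\]
Parseval's identity and the inequality $\min(1,t)\le t^{1/2}$ then give
\begin{equation}\label{reg}
|F|\le C,\qquad |F(\xi)-F(0)|\le C|\xi|^{1/2},\qquad
\int_{-\pi/2}^{\pi/2}|\nabla_\xi F|^2\,d\xi_1\le Ce^{-2\xi_2}.
\end{equation}

\begin{lemma}\label{lmE}
For small $\e$ we have $E=-\e X+\e^2B$, where $B$ and all its derivatives in
$\e$ and $\la$ at fixed $\xi$ are regular. The function
$S(\e,\la)=\e^2B|_{\xi=0}$ is smooth, and
\begin{equation}\label{S}
S=\frac{\zeta(3)}8(\la+2n^2)\,\e^3-\frac{\pi^4}{1440}\,\la\,\e^4+O(\e^5).
\end{equation}
\end{lemma}

\begin{proof}
Put $t=1/\nu$. By the power series of $J_\nu$,
\begin{equation}\label{Q}
Q_j=\frac{t\,r^\nu\,\Phi(t,\la r^2)}{\Phi(t,\la)+2t\la\,\Phi_p(t,\la)},\qquad
\Phi(t,p)=\sum_{k\ge0}\frac{(-tp/4)^k}{k!\,(1+t)\cdots(1+kt)} .
\end{equation}
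The function $\Phi$ is $C^\infty$ in $t\in[0,1]$ and entire in $p$, because
differentiation in $t$ multiplies the bound for the $k$-th term only by a
power of $k$. Also $\Phi(0,p)=1$.

Let $h=\e/(2|j|)$ and $\tau=2|j|\xi_2$, and let $\pm$ be the sign of $j$.
Then $\nu=1/h\pm n$, $t=h/(1\pm nh)$ and $r=1-h\tau$. Hence
\[
Q_j=h\,g_\pm(h,\tau,\la),\qquad
g_\pm=e^{-\tau\ell(h\tau)}\,b_\pm(h,1-h\tau,\la).
\]
Here $\ell(s)=-s^{-1}\ln(1-s)\ge1$ is $C^\infty$ on $[0,1/2]$. The two
functions $b_\pm(h,r,\la)$ do not depend on $j$, are smooth for small $h\ge0$
and $1/2\le r\le1$, and satisfy $b_\pm(0,1,\la)=1$. Every derivative of
$g_\pm$ is therefore bounded by a polynomial in $\tau$ times $e^{-\tau}$, and
so by $Ce^{-\tau/2}$. Since $g_\pm(0,\tau,\la)=e^{-\tau}$,
\[
Q_j=he^{-\tau}+\e^2B_j,\qquad
B_j=\frac1{4j^2}\int_0^1(\p_hg_\pm)(sh,\tau,\la)\,ds .
\]
The terms $he^{-\tau}e^{2\ii j\xi_1}$ sum to $-\e X$, and the formula for
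$B_j$ proves the assertions on regularity and smoothness.

Finally, $\ln\Phi=-p(t-t^2)/4+O(t^3)$. Thus at $r=1$ we have
$Q_j=t+\frac\la2(t^3-t^4)+O(t^5)$, and
\[
Q_j+Q_{-j}-2h=(\la+2n^2)h^3-\la h^4+O(h^5).
\]
Summing over $j\ge1$ and using $\zeta(4)=\pi^4/90$, we get \eqref{S}.
\end{proof}

Let $f(r,\la)=\la^{-n/2}J_n(\sqrt\la\,r)$, an entire function of $\la$, and
let $d(\la)=f_r(1,\la)/f(1,\la)$. For the rest of this section $n\in\cN$.
Then $f(1,\la_0)\ne0$, since $f$ and $f_r$ cannot vanish together at $r=1$,
and $d(\la_0)=-A$. Green's formula and Lommel's integral give
\begin{equation}\label{d}
d'(\la)=-\frac1{f(1,\la)^2}\int_0^1f^2\,r\,dr
=-\frac{\la-n^2+d(\la)^2}{2\la}.
\end{equation}
In particular, $d'(\la_0)<0$.

\begin{lemma}\label{lmL}
For small $\e$ and $|\mu|$ the equation
\begin{equation}\label{sec}
d(\La)+\frac a{1+aS(\e,\La)}=0
\end{equation}
has a unique root $\La(\e,\mu)$ near $\la_0$. It is smooth and is real for
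real $\mu$. It has the expansion \eqref{exp}, with coefficients as described
in Theorem~\ref{th}\,{\rm(i)}.
\end{lemma}

\begin{proof}
The implicit function theorem gives a unique smooth root, which is real for
real $\mu$ by uniqueness. The function $\La_0=\La(0,\mu)$ satisfies
$d(\La_0)=-a$, which is \eqref{L0}. Subtracting this from \eqref{sec}, we find
\[
\frac{\La-\La_0}{a^2}=\frac{S(\e,\La)}{1+aS(\e,\La)}
\left(\int_0^1d'\bigl(\La_0+s(\La-\La_0)\bigr)\,ds\right)^{-1}.
\]
The right side is smooth, also at $a=0$, and is $O(\e^3)$. Taylor's formula
in $\e$ gives the expansion, its remainder, and the holomorphy of
$\La_i/a^2$. The right side also equals $S(\e,\La_0)/d'(\La_0)+O(\e^6)$, so
\eqref{S} and \eqref{d} give \eqref{L34}.
\end{proof}

We now define the series for the eigenfunction. Put
$\alpha(\la)=\sqrt\la\,J_n'(\sqrt\la)$. By \eqref{sec}, $\alpha(\La)/a$ is
smooth. Taylor's formula at fixed $\xi$ and $\mu$, together with
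Lemma~\ref{lmE}, defines coefficients $\alpha_i(\mu)$ and
$\widetilde V_i(\xi,\mu)$ such that
\begin{equation}\label{tay}
\begin{aligned}
\e\alpha(\La)&=\sum_{i=1}^K\e^i\alpha_i+O(a\e^{K+1}),\\
\e^2\alpha(\La)B(\xi,\e,\La)&=\sum_{i=1}^K\e^i\widetilde V_i+\e^{K+1}R_K,
\end{aligned}
\end{equation}
with $\widetilde V_i$ and $R_K$ regular. Set $V_i=\widetilde V_i-\alpha_iX$.

Fix a $C^\infty$ function $\chi(t)$ equal to $1$ for $t<1/3$ and to $0$ for
$t>1/2$. For $|\xi_1|\le\pi/2$ put $\vs=\xi/\eta$, $y=\vs_1+\ii\vs_2$, and
\[
Y=\ln\bigl|y+\sqrt{y^2-1}\bigr|,\qquad \chi_\e=1-\chi(\eta^{1/2}|\vs|),
\]
where $\sqrt{y^2-1}\sim y$ at infinity. Extend both functions
$\pi$-periodically in $\xi_1$. Note that $Y=\chi_\e=0$ on $\gamma_\e$. The
composite sum is
\begin{equation}\label{comp}
\psi_{\e,K}=e^{\ii n\theta}\Bigl[\chi_\e\Bigl(J_n(\sqrt{\la_\e}\,r)
+\chi(1-r)\sum_{i=1}^K\e^iV_i\Bigr)
-(1-\chi_\e)\sum_{i=1}^K\e^i\alpha_iY\Bigr].
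\end{equation}

To estimate such expressions, consider in the cell $|\xi_1|<\pi/2$,
$0<\xi_2<1/(2\e)$ the subsets $\Pi_{in}=\{|\xi|<\eta^{1/2}/2\}$ and
$\Pi_{out}=\{|\xi|>\eta^{1/2}/3\}$. Put
\[
[F]_{in}=\sup_{\Pi_{in}}|F|+\|\nabla_\xi F\|_{L_2(\Pi_{in})},
\]
and define $[F]_{out}$ in the same way. The Dirichlet integral is scale
invariant, so that of $\chi_\e$ over one cell is bounded. There are $2/\e$
cells. Hence, for $\pi$-periodic $F$,
\begin{equation}\label{cut}
\begin{aligned}
\|e^{\ii n\theta}(1-\chi_\e)F\|_1&\le C\e^{-1/2}[F]_{in},\\
\|e^{\ii n\theta}\chi_\e\,\chi(1-r)F\|_1&\le C\e^{-1/2}[F]_{out}.
\end{aligned}
\end{equation}

\begin{remark}\label{rm3}
The real and imaginary parts of \eqref{comp} are the series of
\cite[Sections~2 and~3]{B}, with $V_i=v_i-\ii v^{ad}_{i-1}$ and
$w_{i,0}=-\alpha_iY$. Indeed, expand in $\e$ the Helmholtz equation for
$\alpha(\La)e^{\ii n\theta}E$ and the condition $\p_rQ_j|_{r=1}=1$. This gives
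the recurrent problems that define the boundary layer in \cite{B}. Their
exponentially decaying solutions with $V_i+\alpha_iX\in H^1$ on a period are
unique, as one sees for each Fourier mode.

The inner series of \cite{B} also contains auxiliary terms. They are
combinations of $\vs_2^2\p_{\vs_2}Y$, $\vs_1Y$ and
$\operatorname{Re}\sqrt{y^2-1}$ with coefficients $O(\e\eta/a)$. By
\eqref{cut} they contribute $O(\eta^{1/4})$ in $H^1(D)$, so
Theorem~\ref{th}\,(ii) holds with or without them. It also holds with
$\la_\e$ in \eqref{comp} replaced by the sum in \eqref{exp} for any $M>K$.
\end{remark}

\section{Justification of the asymptotics}\label{s3}

In this section $\la$ is real and $|\la-\la_0|\le1$. Put
\[
q(u,v)=\frac1{2\pi}\int_D(\nabla u\cdot\nabla\overline v-\la u\overline v)\,dx .
\]
For $-N/2<n\le N/2$ let $\cH_n\subset H^1(D)$ consist of the functions with
$u(r,\theta+\e\pi)=e^{\ii n\e\pi}u(r,\theta)$, that is, with angular
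harmonics $n+jN$, $j\in\mathbb Z$. Since $\gamma_\e$ is invariant under this
rotation, problem \eqref{pert} splits into problems in the spaces $\cH_n$.
Complex conjugation exchanges $\cH_n$ and $\cH_{-n}$, and
$\|\nabla u\|\ge|n|\,\|u\|$ on $\cH_n$. It is thus enough to consider the
finitely many $n$ with $0\le n\le\sqrt{\la_0+1}$. Fix one of them.

Let $Z\subset\cH_n$ consist of the functions without the harmonic $j=0$, and
let $Z_0\subset Z$ consist of those vanishing on $\gamma_\e$. On $Z$ we have
$\|\nabla w\|\ge(N-n)\|w\|$. Hence, for large $N$, the form $q$ is a scalar
product on $Z$ whose norm is uniformly equivalent to $\|\cdot\|_1$.

For $\pi$-periodic $F$ write $\widehat F=(1-\chi_\e)F$ and
\[
PF=e^{\ii n\theta}\bigl(\widehat F(\xi_1,\xi_2)-\widehat F(\xi_1+\pi/2,\xi_2)\bigr).
\]
The subtraction removes the harmonic $j=0$ and changes nothing on
$\gamma_\e$. Thus, by \eqref{cut},
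\begin{equation}\label{P}
PF\in Z,\qquad PF=e^{\ii n\theta}F\ \text{ on }\gamma_\e,\qquad
\|PF\|_1\le C\e^{-1/2}[F]_{in}.
\end{equation}
Let $W$ be the $q$-orthogonal projection of $P1$ onto the complement of $Z_0$
in $Z$. Then $W=e^{\ii n\theta}$ on $\gamma_\e$, and we set
\[
\kappa(\la)=q(W,W)=\min\{q(w,w):\ w\in Z,\ w=e^{\ii n\theta}\text{ on }\gamma_\e\}.
\]
As a minimum of nonincreasing affine functions of $\la$, the function
$\kappa$ is nonincreasing and concave. In particular it is continuous for
$|\la-\la_0|<1$.

\begin{lemma}\label{lmR}
Problem \eqref{pert} has an eigenfunction in $\cH_n$ with eigenvalue $\la$ if
and only if
\begin{equation}\label{rob}
f_r(1,\la)+\kappa(\la)f(1,\la)=0 .
\end{equation}
This eigenfunction is $f(r,\la)e^{\ii n\theta}-f(1,\la)W$, up to a constant
factor.
\end{lemma}

\begin{proof}
The elements of $\cH_n$ vanishing on $\gamma_\e$ are exactly the sums
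\[
u=g(r)e^{\ii n\theta}-g(1)W+w,\qquad ge^{\ii n\theta}\in H^1(D),\quad w\in Z_0 .
\]
The three summands are mutually $q$-orthogonal. So for two such elements,
\[
q(u,u_1)=\int_0^1\Bigl(g'\overline g_1'+\Bigl(\frac{n^2}{r^2}-\la\Bigr)
g\overline g_1\Bigr)r\,dr+\kappa\,g(1)\overline{g_1(1)}+q(w,w_1).
\]
This vanishes for all $u_1$ if and only if $w=0$, the function $g$ is a
multiple of $f$, and $g'(1)+\kappa g(1)=0$.
\end{proof}

To compute $\kappa$, we spread each point source over its arc. Let
\[
d\sigma=\frac{ds}{\pi\sqrt{\eta^2-s^2}}\quad(|s|<\eta),\qquad
U=\int E(\xi_1-s,\xi_2)\,d\sigma(s),\qquad T=\frac1a+S .
\]
The probability measure $\sigma$ satisfies the classical identity
\begin{equation}\label{eq}
\int\ln(2|z-s|)\,d\sigma(s)=\ln\eta+Y,\qquad |\xi_1|\le\pi/2 .
\end{equation}
To see it, put $s=\eta\cos\varphi$ and $k=y+\sqrt{y^2-1}$, so that $|k|\ge1$,
and average over $\varphi$ the logarithm of the modulus of
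$2(y-\cos\varphi)=k(1-e^{\ii\varphi}/k)(1-e^{-\ii\varphi}/k)$.

\begin{lemma}\label{lmK}
In $\Pi_{in}$ we have $U=T-\e Y+\rho$ with $[\rho]_{in}\le C\e\eta^{1/4}$.
Moreover, uniformly in $\la$,
\begin{equation}\label{kap}
T\kappa=1+O(\eta^{1/4}),\qquad
\|W-\kappa\,e^{\ii n\theta}U\|_1=O(\eta^{1/4}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lmE}, for $|\xi|\le1$,
\[
E=-\e\ln(2|\xi|)+S+\omega,\qquad
\omega=\e\bigl(\ln(2|\xi|)-X\bigr)+\e^2\bigl(B-B|_{\xi=0}\bigr).
\]
The first bracket is $C^\infty$ and vanishes at $\xi=0$. Together with
\eqref{reg}, this shows that on the half-disk $|\xi|<\eta^{1/2}$ both
$\sup|\omega|$ and the $L_2$-norm of $\nabla_\xi\omega$ are
$O(\e\eta^{1/4})$. Integrate against $\sigma$, and use \eqref{eq} and
$-\e\ln\eta=1/a$. This gives the first assertion, with
$\rho=\int\omega(\xi_1-s,\xi_2)\,d\sigma(s)$.

Next we claim that $e^{\ii n\theta}U\in Z$ and
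\begin{equation}\label{green}
q(e^{\ii n\theta}U,w)=\int\overline{(e^{-\ii n\theta}w)}\,
\big|_{r=1,\ \theta=\e s}\,d\sigma(s),\qquad w\in Z .
\end{equation}
The right side is a bounded functional of $w$, since the density of $\sigma$
is in $L_{3/2}$ and traces of $H^1$-functions are in $L_3$. By the Riesz
theorem it equals $q(u,w)$ for some
$u=\sum_{j\ne0}u_j(r)e^{\ii(n+jN)\theta}\in Z$. Testing with single harmonics
shows that $u_j$ solves the Bessel equation with
$u_j'(1)=\sigma_j:=\int e^{-2\ii js}d\sigma$. Hence $u_j=\sigma_jQ_j$, that
is, $u=e^{\ii n\theta}U$.

Put $w_*=e^{\ii n\theta}U-TW$. By \eqref{green} it is $q$-orthogonal to $Z_0$.
On $\gamma_\e$ it equals $e^{\ii n\theta}\rho$, so $w_*-P\rho\in Z_0$.
Therefore $q(w_*,w_*)=q(w_*,P\rho)$, and \eqref{P} gives
$\|w_*\|_1\le C\eta^{1/4}$. Now take $w=W$ in \eqref{green}. Since $T$ is
bounded below by a positive constant,
\[
|1-T\kappa|=|q(w_*,W)|\le C\eta^{1/4}\kappa^{1/2}\le C\eta^{1/4}(1+T\kappa).
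\]
This proves the first relation in \eqref{kap}, and shows that $\kappa$ and
$\|W\|_1$ are bounded. The second relation follows from
$W-\kappa e^{\ii n\theta}U=(1-T\kappa)W-\kappa w_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th}]
(i) By \eqref{kap},
\[
\kappa(\la)=\frac a{1+aS(\e,\la)}+O(\eta^{1/4}),
\]
so $\kappa\to A$ uniformly as $\e,\mu\to0$. If $n\notin\cN$, then
$f_r(1,\la_0)+Af(1,\la_0)\ne0$, and \eqref{rob} has no root in $I$ for small
$\delta$, $\e$, $|\mu|$.

If $n\in\cN$, choose $\delta<1$ so that $f(1,\la)\ne0$ and $d'\le-c<0$ on $I$.
Equation \eqref{rob} becomes $d+\kappa=0$. Its left side is continuous, has
difference quotients at most $-c$, and is $O(\eta^{1/4})$ at the point
$\La(\e,\mu)$, which tends to $\la_0$. So it has exactly one zero $\la_\e$ in
$I$, and
\begin{equation}\label{close}
\la_\e=\La(\e,\mu)+O(\eta^{1/4}).
\end{equation}
By Lemma~\ref{lmR}, $\la_\e$ is a simple eigenvalue in each of $\cH_n$ and
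$\cH_{-n}$. Lemma~\ref{lmL} and \eqref{small} finish the proof of (i).

(ii) Let $\la=\la_\e$ and $\alpha=\alpha(\la)$. By \eqref{rob},
$\alpha=-\kappa J_n(\sqrt\la)$. We take
\[
\psi_\e=J_n(\sqrt\la\,r)e^{\ii n\theta}-J_n(\sqrt\la)\,W,
\]
which is real for $n=0$ because the minimizer $W$ is unique. By \eqref{Q},
the function $e^{\ii n\theta}U$ and its gradient are $O((2/3)^N)$ for
$r\le2/3$. So \eqref{kap} shows that, up to $O(\eta^{1/4}+(2/3)^N)$ in
$H^1(D)$, the function $\psi_\e$ equals
$e^{\ii n\theta}\bigl(J_n(\sqrt\la\,r)+\alpha\chi(1-r)U\bigr)$. The difference
between this expression and \eqref{comp} is
\[
e^{\ii n\theta}\bigl((1-\chi_\e)F_{in}+\chi_\e\,\chi(1-r)F_{out}\bigr),
\]
where, by Lemmas~\ref{lmE} and~\ref{lmK},
\begin{align*}
F_{in}&=\bigl(J_n(\sqrt\la\,r)-J_n(\sqrt\la)\bigr)+(1-T\kappa)J_n(\sqrt\la)
+\alpha\rho-\beta Y,\\
F_{out}&=\alpha(U-E)-\beta X+\e^{K+1}R .
\end{align*}
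Here $\beta=\e\alpha-\sum_{i\le K}\e^i\alpha_i=O(a\e^{K+1})$ and $R$ is
regular, by \eqref{tay}, \eqref{close} and \eqref{small}.

The first three terms of $F_{in}$ are $O(\eta^{1/4})$ in $[\,\cdot\,]_{in}$.
The explicit formulas give $[Y]_{in}+[X]_{out}\le C|\ln\eta|=C/(\e a)$, and
\eqref{reg} gives $[R]_{out}\le C$.

It remains to bound $U-E$, an average of the changes of $E=-\e X+\e^2B$ under
shifts of $\xi_1$ by $|s|<\eta$. Such a shift changes $X$ by $O(\eta/|\xi|)$
and $\nabla X$ by $O(\eta/|\xi|^2)$ in $\Pi_{out}$. The change of $B$ has
Fourier coefficients $B_j\cdot O(|j\eta|^{1/2})$. Both changes are
$O(\eta^{1/2})$ in $[\,\cdot\,]_{out}$, the second by Parseval's identity.
Altogether $[F_{in}]_{in}+[F_{out}]_{out}=O(\e^K)$, and \eqref{cut} gives (ii).

(iii) By (i), we only have to decide when $\la_\e^{(n)}=\la_\e^{(m)}$ for
distinct $n,m\in\cN$. In this case $\la_0>0$. Let
$\Theta(\e,\mu)=\La^{(n)}-\La^{(m)}$ be the difference of the corresponding
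roots of \eqref{sec}, and put $c_n=2\la_0/(\la_0-n^2+A^2)$. By \eqref{d},
\[
\Theta(0,0)=0,\qquad \p_\mu\Theta(0,0)=c_n-c_m\ne0 .
\]
So $\Theta$ vanishes on a unique smooth curve $\mu=\mu_{nm}(\e)$, and
$|\Theta|\ge c|\mu-\mu_{nm}|$. By \eqref{close}, the two eigenvalues can
coincide only if $|\mu-\mu_{nm}|\le C\eta^{1/4}$.

If $A=0$, then $\Theta(\e,0)=0$ by \eqref{sec}, so $\mu_{nm}=0$. The
inequality $\mu\le C\eta^{1/4}$ is then impossible for small $\e$, by
\eqref{small}. If $A>0$, then \eqref{L34} and the identity
$c_n(\la_0+2n^2)=c_n(2A^2+3\la_0)-4\la_0$ give
\[
\Theta(\e,0)=-\frac{\zeta(3)}8A^2(2A^2+3\la_0)(c_n-c_m)\,\e^3+O(\e^4),
\]
and \eqref{mu} follows.
\end{proof}

\section*{Appendix}

We show that the exception in Theorem~\ref{th}\,(iii) is necessary. Nothing
here is used in the proof of the theorem.

Let $A>0$, and let $n,m\in\cN$ be distinct. Fix a small $\mu_0\in(0,A)$. For
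all small $\e$ the function $\Theta$ has opposite signs at $\mu=\pm\mu_0$ and
is bounded away from zero there. By \eqref{close}, the same is true of
$\la_\e^{(n)}-\la_\e^{(m)}$.

For fixed $\e$ this difference is continuous in $\mu$. Indeed, the arcs with
parameter $\eta$ are mapped onto those with parameter $\eta'$ by a piecewise
linear change of $\theta$ that commutes with the rotation through $\e\pi$ and
whose derivative tends to $1$ uniformly as $\eta'\to\eta$. This change
preserves $\cH_n$ and multiplies Rayleigh quotients by factors tending
uniformly to $1$. By the minimax principle, the ordered eigenvalues in $\cH_n$
are continuous in $\mu$. Hence so is $\la_\e^{(n)}$, which is the only one in
$I$ and stays away from the ends of $I$.

Thus for each small $\e$ there is $\mu=\mu(\e)$ with
$\la_\e^{(n)}=\la_\e^{(m)}$. By the proof of part (iii) it lies in the
exceptional window. In particular $\mu(\e)\to0$, as is required in \cite{B}.

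Finally, $\cN$ can have two elements. We use the pair $3$, $6$ from the
Appendix of \cite{B}. The positive zeros $j_{n,k}$ of $J_n$ and $j'_{n,k}$ of
$J_n'$ satisfy \cite[Table~9.5]{AS}
\[
j'_{6,1}\approx7.50<j'_{3,2}\approx8.02<j_{3,2}\approx9.76<j_{6,1}\approx9.94 .
\]
On $[j'_{3,2},j_{3,2})$ the function $tJ_3'(t)/J_3(t)$ decreases from $0$ to
$-\infty$, while $tJ_6'(t)/J_6(t)$ is negative and bounded. So they take a
common value $-A<0$ at some point $t_0$. For this $A$ and $\la_0=t_0^2$ we have
$\{3,6\}\subset\cN$, and for $\mu=\mu(\e)$ problem \eqref{pert} has an
eigenvalue of multiplicity at least four.

\end{document}
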